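\documentclass[a4paper]{amsart}

\usepackage{amsthm,enumerate,amssymb}
\def\bnu{\boldsymbol{\eta}}
\def\C{\operatorname{Ct}}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\R{\mathcal R}
\def\U{\mathcal U}
\def\ep{\varepsilon}
\def\ff{\varphi}
\def\er{\mathbb R}
\def\rn{\mathbb R^n}
\def\en{\mathbb N}
\def\zet{\mathbb Z}
\def\meas{\boldsymbol{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\title{Duality between plans and the $AM$-modulus on Polish spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Honzlov\'a Exnerov\'a, Kalenda, Mal\'y and Martio proved that, on a locally
compact Polish space, the $AM$-modulus of a family of measures is the infimum of
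the $1$-plan contents of its $F_\sigma$ supersets. We remove local compactness
and determine exactly for which of their weak* topologies the formula holds.
Open supersets give the $M_1$-modulus. Borel supersets give a transfinite
iteration of the $AM$-modulus, which equals the content on every Souslin family.
No fixed countable number of iterations suffices, even for $G_\delta$ families
of line segments in the plane. In particular, such a family can be negligible
for plans and have infinite $AM$-modulus. This also answers a question of the
same authors on increasing sequences of path families in $\rn$.
\end{abstract}

\maketitle

\section{Introduction}

The size of a family of curves, or of measures, can be estimated from above by
admissible functions and from below by plans. The first method leads to
Fuglede's modulus $M_p$ \cite{Fug}, the second one to the $p$-plan content.
For $1<p<\infty$ and a finite reference measure on a Polish space, Ambrosio,
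Di Marino and Savar\'e \cite{ADS} showed that there is no gap between the two
estimates on Souslin families.

For $p=1$ there is a gap. Martio's $AM$-modulus \cite{M1} narrows it by
allowing sequences of functions, so that $\C\le AM\le M_1$, where $\C$ is the
$1$-plan content. Honzlov\'a Exnerov\'a, Kalenda, Mal\'y and Martio \cite{HKMM}
proved that the three quantities agree on compact families and that both
inequalities can be strict on Borel families. Their main result
\cite[Theorem 7.1]{HKMM} says that
\begin{equation}\label{e:main}
AM(\E)=\inf\{\C(\G)\colon \G\supset\E\text{ is }F_\sigma\text{ in }\tau_A\}
\qquad\text{for all }\E\subset\M^+(X),
\end{equation}
provided that the Polish space $X$ is locally compact and $\tau_A$ is the weak*
topology given by $A=C_0(X)$. They left open whether $AM$ is continuous along
increasing sequences of path families in $\rn$ \cite[Remark 4.24]{HKMM}.

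The later work known to us does not extend \eqref{e:main}. Ambrosio, Ikonen,
Lu\v ci\'c and Pasqualetto \cite[Proposition 3.20]{AILP} prove a duality for
compact families of curves which includes $p=1$. Ambrosio, Pasqualetto and
Shanmugalingam \cite{APS} show that the $AM$-modulus and test plans define the
same $BV$ functions on locally complete spaces, without identifying the
underlying set functions. Here we compare these set functions on an arbitrary
Polish space with a Radon measure $\meas$.

Section~\ref{sec:prel} contains the definitions and the results of \cite{HKMM}
that we use. In Section~\ref{sec:iter} we repeat the step from $M_1$ to $AM$
transfinitely. This produces moduli
$$
M_1=AM^{(0)}\ge AM=AM^{(1)}\ge AM^{(2)}\ge\dots\ge AM^{(\omega_1)}=AM^*\ge\C.
$$
We prove that the moduli $AM^{(\alpha)}$ are pairwise different unless $\meas$
is \emph{uniformly atomic}, which means that its positive values are bounded
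away from zero.

In Section~\ref{sec:paths} we separate them by $G_\delta$ families of line
segments in $\rn$, $n\ge2$. In particular, there is such a family $\Gamma$ with
$\C(\Gamma)=0$ and $AM(\Gamma)=\infty$. So $AM$ and $\C$ do not even have the
same null families of segments. We also answer the question from \cite{HKMM}
negatively in every dimension.

The full iteration closes the gap. In Section~\ref{sec:souslin} we show that
$$
\C(\E)=AM^*(\E)\qquad\text{for every Souslin family }\E\subset\M^+(X),
$$
which is an endpoint version of the theorem of \cite{ADS}.

Section~\ref{sec:main} leads to the main result, Theorem~\ref{t:main}. Let $A$
be any acceptable subspace of $C_b(X)$ in the sense of \cite{HKMM}. Then
\eqref{e:main} holds if and only if $\meas$ is uniformly atomic or
$$
\meas(\{|f|>1\})<\infty\qquad\text{for each }f\in A.
$$
Spaces $A$ with the last property exist for every $X$ and $\meas$, so local
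compactness is not needed. If $\meas$ is finite, one can take $A=C_b(X)$,
whereas for the Lebesgue measure on $\er$ this choice makes \eqref{e:main}
false. Moreover, with no condition on $A$, $\meas$ or $\E$,
$$
\aligned
M_1(\E)&=\inf\{\C(\G)\colon \G\supset\E\text{ is open in }\tau_A\},\\
AM^*(\E)&=\min\{\C(\G)\colon \G\supset\E\text{ is Borel}\}.
\endaligned
$$

\section{Topologies, moduli and plans}\label{sec:prel}

Throughout, $X$ is a Polish space and $\meas$ is a Radon measure on $X$, that is,
a locally finite Borel measure. It is $\sigma$-finite, inner regular with
respect to compact sets and outer regular with respect to open sets. All
measures are nonnegative and Borel, and $\M^+(X)$ is the cone of the finite ones.
The restriction of $\meas$ to $B$ is denoted by $\meas|_B$. We write
$\en=\{1,2,\dots\}$ and $\en_0=\en\cup\{0\}$, abbreviate lower semicontinuous to
lsc, and put $0\cdot\infty=0$ and $\inf\emptyset=\infty$.

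\begin{definition}[\cite{HKMM}]
A closed linear sublattice $A$ of $C_b(X)$ is \emph{acceptable} if, whenever
$F\subset X$ is closed and $x\notin F$, some $g\in A$ satisfies $0\le g\le1$,
$g(x)=1$ and $g|_F=0$. The topology $\tau_A$ on $\M^+(X)$ is generated by the
functions $\mu\mapsto\int g\,d\mu$, $g\in A$. It is denoted by $\tau_b$ for
$A=C_b(X)$, and by $\tau_0$ if $X$ is locally compact and $A=C_0(X)$.
\end{definition}

The topology $\tau_b$ is Polish and finer than each $\tau_A$. Topological
notions in $\M^+(X)$ refer to $\tau_b$ unless another topology is named. We set
$$
C_{\meas}(X)=\{f\in C_b(X)\colon \meas(\{|f|>\ep\})<\infty\text{ for each }\ep>0\}.
$$
This is a closed linear sublattice of $C_b(X)$, and it is acceptable because
$\meas$ is locally finite.

\begin{definition}
Let $\E\subset\M^+(X)$. An lsc function $\rho\colon X\to[0,\infty]$ is
\emph{admissible} for $\E$ if $\int\rho\,d\mu\ge1$ for all $\mu\in\E$. A
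sequence $(\rho_j)$ of nonnegative lsc functions is \emph{admissible} for $\E$
if $\liminf_j\int\rho_j\,d\mu\ge1$ for all $\mu\in\E$. Taking infima over
admissible functions and sequences, respectively, we put
$$
M_1(\E)=\inf_\rho\int\rho\,d\meas,\qquad
AM(\E)=\inf_{(\rho_j)}\liminf_j\int\rho_j\,d\meas.
$$
A \emph{plan} is a finite measure $\bnu$ on $\M^+(X)$. Its \emph{barycenter} is
the measure $\bnu^\#(B)=\int\mu(B)\,d\bnu(\mu)$ on $X$. The \emph{content} of
$\E$ is
$$
\C(\E)=\sup\{\bnu^*(\E)\colon \bnu\text{ is a plan},\ \bnu^\#\le\meas\},
$$
where $\bnu^*$ is the outer measure. A path is identified with its arc length
measure, counted with multiplicity.
\end{definition}

We need four known facts. They are, in this order, Lemma 3.3, Lemma 4.28,
Theorem 5.3 and Theorem 6.3 of \cite{HKMM}.

\begin{prop}[\cite{HKMM}]\label{p:known}
Let $A$ be acceptable.
\begin{enumerate}[\rm(a)]
\item $A$ contains a strictly positive function. Each lsc function
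$X\to[0,\infty)$ is the limit of an increasing sequence of nonnegative functions
from $A$.
\item $AM(\E)=\inf\{AM(\G)\colon\G\supset\E\text{ is }F_\sigma\text{ in }\tau_A\}$
for each $\E\subset\M^+(X)$.
\item If $\E_1\subset\E_2\subset\dots\subset\M^+(X)$, then
$\C(\bigcup_j\E_j)=\lim_j\C(\E_j)$.
\item $\C(\K)=M_1(\K)$ for each $\tau_A$-compact $\K\subset\M^+(X)$.
\end{enumerate}
\end{prop}

By (a) and monotone convergence, $\tau_A$ is Hausdorff and
$\mu\mapsto\int\rho\,d\mu$ is $\tau_A$-lsc for every lsc
$\rho\colon X\to[0,\infty]$.

\section{Iterated moduli of families of measures}\label{sec:iter}

In this section a \emph{functional} is a function with values in $[0,\infty]$
defined on all measures on $X$, finite or not.

\begin{definition}
Let $0<C\le\infty$. The class $\R_0^C$ consists of the functionals
$\mu\mapsto\int\rho\,d\mu$, where $\rho\colon X\to[0,\infty]$ is lsc and
$\int\rho\,d\meas\le C$. For an ordinal $0<\alpha\le\omega_1$ let
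$$
\R_\alpha^C=\Bigl\{\liminf_{k\to\infty}\Phi_k\colon
\Phi_1,\Phi_2,\ldots\in\bigcup_{\beta<\alpha}\R_\beta^C\Bigr\},
$$
the lower limit being pointwise. Write $\R_\alpha=\R_\alpha^\infty$. A
functional $\Phi$ is \emph{admissible} for $\E\subset\M^+(X)$ if $\Phi\ge1$ on
$\E$. We define
$$
AM^{(\alpha)}(\E)=\inf\{\Phi(\meas)\colon\Phi\in\R_\alpha
\text{ is admissible for }\E\},\qquad AM^*=AM^{(\omega_1)}.
$$
\end{definition}

Thus $AM^{(0)}=M_1$ and $AM^{(1)}=AM$. The classes increase with $\alpha$, and
$\R_{\omega_1}=\bigcup_{\alpha<\omega_1}\R_\alpha$ is the smallest class which
contains $\R_0$ and is closed under lower limits of sequences.

\begin{lemma}\label{l:basic}
Let $\Phi\in\R_\alpha$ and $0<C<\infty$.
\begin{enumerate}[\rm(a)]
\item $\Phi$ is monotone, positively homogeneous and superadditive, and
$\Phi(0)=0$. It is Borel on $\M^+(X)$, and $\int\Phi\,d\bnu\le\Phi(\bnu^\#)$ for
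each plan $\bnu$.
\item If $\Phi(\meas)<C$, then $\Phi\le\Psi$ for some $\Psi\in\R_\alpha^C$.
\item If $\Phi\in\R_\alpha^C$ and $\nu$ is a measure, there is a monotone
additive functional $\Lambda\ge\Phi$ with $\Lambda(\nu)=\Phi(\nu)$ and
$\Lambda(\meas)\le C$. In particular, $\Phi(\meas)\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\alpha$, the case $\alpha=0$ being clear. Let
$\Phi=\liminf_k\Phi_k$ as in the definition. The properties in (a) pass to lower
limits, the last one by Fatou's lemma. For (b), keep only those infinitely many
$k$ for which $\Phi_k(\meas)<C$, and take the lower limit of the corresponding
majorants. For (c), let $\Lambda_k$ correspond to $\Phi_k$ and $\nu$. Choose a
free ultrafilter $\U$ on $\en$ with $\lim_{\U}\Phi_k(\nu)=\Phi(\nu)$ and put
$\Lambda=\lim_{\U}\Lambda_k$.
\end{proof}

If $\Phi\in\R_\alpha$ is admissible for $\E$ and $\bnu^\#\le\meas$, then (a)
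gives $\bnu^*(\E)\le\int\Phi\,d\bnu\le\Phi(\meas)$. Hence
\begin{equation}\label{e:weak}
\C\le AM^*\le AM^{(\alpha)}\le M_1\qquad\text{for all }\alpha\le\omega_1.
\end{equation}
By (b), in order to prove that $AM^{(\beta)}(\E)=\infty$ it is enough to exclude
admissible functionals from the classes $\R_\beta^C$ with $C<\infty$.

Our examples use lower limits along the iterated Fr\'echet filters of Kat\v etov,
for which see \cite{DSR}.

\begin{definition}
A \emph{block} of rank $0$ is a singleton $T=\{t\}$, and we put $L_Tf=f(t)$. For
$0<\alpha<\omega_1$, a block of rank $\alpha$ is a set $T$ with a partition into
blocks $T_1,T_2,\dots$, called its \emph{parts}. We require that their ranks
$\alpha_i$ are less than $\alpha$ and that, for each $\beta<\alpha$, we have
$\alpha_i\ge\beta$ for all but finitely many $i$. For $f\colon T\to[0,\infty]$
we put
$$L_Tf=\liminf_iL_{T_i}f.$$
\end{definition}

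Blocks of all countable ranks exist, and those of positive rank are countably
infinite. The following properties are immediate by induction on the rank
$\alpha$ of $T$.
\begin{enumerate}[(L1)]
\item $L_T$ is Borel and monotone, preserves constants, and commutes with finite
minima.
\item If $\alpha>0$ and all sets $\{f\le d\}$, $d\in\en$, are finite, then
$L_Tf=\infty$.
\item If $L_Tf>d$ and $g\ge1$ on $\{f>d\}$, then $L_Tg\ge1$.
\item If $\rho_t\ge0$ are lsc and $\int\rho_t\,d\meas\le C$ for $t\in T$, then
$\mu\mapsto L_T(t\mapsto\int\rho_t\,d\mu)$ belongs to $\R_\alpha^C$.
\end{enumerate}

The next lemma says that a functional cannot detect all the ways of tending to
infinity along a block of higher rank. It is a transfinite development of the
diagonal argument in \cite[Lemma 4.19]{HKMM}.

\begin{lemma}\label{l:key}
Let $\beta<\omega_1$, $C<\infty$ and $\Phi\in\R_\beta^C$. Let $\mathcal T$ be a
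nonempty, at most countable collection of disjoint blocks of ranks greater than
$\beta$, with union $T$. Let $\nu$ and $\mu_t$, $t\in T$, be measures such that
$\sum_t\mu_t\le\meas$ and $\Phi(\nu)<s$. Then there is $f\colon T\to\en_0$ such
that
$$
L_Sf=\infty\text{ for each }S\in\mathcal T\qquad\text{and}\qquad
\Phi\Bigl(\nu+\sum_{t\in T}f(t)\mu_t\Bigr)<s.
$$
\end{lemma}

\begin{proof}
We use the following elementary fact. If $a_l\ge0$, $\sum_la_l<\infty$ and
$\ep>0$, there are $c_l\in\en_0$ with $c_l\to\infty$ and $\sum_lc_la_l<\ep$.

We proceed by induction on $\beta$. If $\beta=0$, then $\Phi$ is countably
additive and $\sum_t\Phi(\mu_t)\le C$. The assertion follows from the fact just
stated and (L2).

Let $\beta>0$ and $\Phi=\liminf_k\Phi_k$, where $\Phi_k\in\R^C_{\beta_k}$ and
$\beta_k<\beta$. Fix $s'$ with $\Phi(\nu)<s'<s$. Enumerate as $S_1,S_2,\dots$,
without repetition, all parts of members of $\mathcal T$ which have rank at
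least $\beta$. This list omits only finitely many parts of each member of
$\mathcal T$. Put $\sigma_l=\sum_{t\in S_l}\mu_t$ and take $\Lambda$ from
Lemma~\ref{l:basic}(c). Then $\sum_l\Lambda(\sigma_l)\le C$, so there are
$c_l\in\en_0$ with $c_l\to\infty$ and
$$\Phi(\nu)+\sum_lc_l\Lambda(\sigma_l)<s'.$$
The measures $\nu_j=\nu+\sum_{l\le j}c_l\sigma_l$ satisfy
$\Phi(\nu_j)\le\Lambda(\nu_j)<s'$. Hence we can find $k_1<k_2<\dots$ with
$\Phi_{k_j}(\nu_j)<s'$.

Apply the induction hypothesis to $\Phi_{k_j}$, $\nu_j$ and the collection
$\{S_l\colon l\in\en\}$. It gives $f_j\colon T\to\en_0$, equal to zero outside
$\bigcup_lS_l$, such that
$$
L_{S_l}f_j=\infty\text{ for all }l\qquad\text{and}\qquad
\Phi_{k_j}\Bigl(\nu_j+\sum_tf_j(t)\mu_t\Bigr)<s'.
$$
Define $f=\min\{c_l,f_1,\dots,f_l\}$ on $S_l$ and $f=0$ elsewhere. By (L1) we
have $L_{S_l}f=c_l$, and therefore $L_Sf=\infty$ for $S\in\mathcal T$. Given $j$,
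we have $f\le c_l$ on $S_l$ if $l\le j$, and $f\le f_j$ on $S_l$ if $l>j$. Thus
$$
\nu+\sum_tf(t)\mu_t\le\nu_j+\sum_tf_j(t)\mu_t.
$$
So each $\Phi_{k_j}$ is less than $s'$ at the measure on the left, and $\Phi$ is
at most $s'$ there.
\end{proof}

For each $0<\alpha<\omega_1$ we fix a structure of a block of rank $\alpha$ on
$\en$ and denote the associated lower limit by $L_\alpha$. Put
$$
P=\prod_{j\in\en}\{0,1,\dots,j\},\qquad P_\alpha=\{f\in P\colon L_\alpha f=\infty\}.
$$
Then $P_\alpha$ is a Borel subset of the compact space $P$.

\begin{cor}\label{c:key}
Let $\beta<\alpha<\omega_1$, $C<\infty$ and $\Phi\in\R_\beta^C$. If $\nu$ and
$\mu_j$ are measures and $\sum_j\mu_j\le\meas$, then
$$
\Phi(\nu)=\inf_{f\in P_\alpha}\Phi\Bigl(\nu+\sum_jf(j)\mu_j\Bigr).
$$
\end{cor}

\begin{proof}
The inequality $\le$ is monotonicity. For the converse, use Lemma~\ref{l:key}
with a single block and replace $f(j)$ by $\min\{f(j),j\}$. The new function is
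in $P_\alpha$ by (L1) and (L2).
\end{proof}

Recall that $\meas$ is uniformly atomic if there is $c>0$ such that
$\meas(B)\ge c$ whenever $\meas(B)>0$. If it is not, then for any numbers
$\ep_j>0$ there are
\begin{equation}\label{e:small}
\text{disjoint Borel sets }B_j\text{ with }0<\meas(B_j)\le\ep_j,\qquad j\in\en.
\end{equation}
Indeed, choose $E_j$ with $0<\meas(E_j)\le\ep_j$ and
$\meas(E_{j+1})\le\frac13\meas(E_j)$, and let $B_j=E_j\setminus\bigcup_{i>j}E_i$.

The following dichotomy extends \cite[Theorem 4.21]{HKMM}, from which the
argument for (a) is taken.

\begin{thm}\label{t:dich}
\begin{enumerate}[\rm(a)]
\item If $\meas$ is uniformly atomic, then $AM^*=AM=M_1$.
\item Otherwise, for each $0<\alpha<\omega_1$ there is a Borel family
$\E\subset\M^+(X)$ with $AM^{(\alpha)}(\E)=0$ and $AM^{(\beta)}(\E)=\infty$ for
all $\beta<\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Each point of the support $F$ of $\meas$ has measure at least $c$. By local
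finiteness, the closed set $F$ is discrete, hence countable. By
Lemma~\ref{l:basic}(b) it suffices to show that each $\Phi\in\R_\alpha^C$,
$C<\infty$, is majorized on $\M^+(X)$ by a member of $\R_0^C$. We use induction.
Let $\Phi=\liminf_k\Phi_k$ and let $\rho_k$ define a majorant of $\Phi_k$. Since
$\rho_k\le C/c$ on $F$, a subsequence converges pointwise on $F$. Extend its
limit $\rho$ by $\infty$ outside $F$. Then $\rho$ is lsc and
$\int\rho\,d\meas\le C$ by Fatou's lemma. For $\mu\in\M^+(X)$, the inequality
$\Phi(\mu)\le\int\rho\,d\mu$ is trivial if $\mu(X\setminus F)>0$, and follows
from dominated convergence otherwise.

(b) Take $B_j$ from \eqref{e:small} with $\ep_j=2^{-j}$. The mapping
$f\mapsto\mu_f=\sum_jf(j)\meas|_{B_j}$ is a homeomorphism of $P$ into $\M^+(X)$,
so $\E=\{\mu_f\colon f\in P_\alpha\}$ is Borel. By Corollary~\ref{c:key} with
$\nu=0$, each $\Phi\in\R_\beta^C$ with $\beta<\alpha$ and $C<\infty$ has infimum
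zero on $\E$. Hence $AM^{(\beta)}(\E)=\infty$.

Next, choose open sets $U_j\supset B_j$ with $\meas(U_j)\le2\meas(B_j)$. Given
$\ep>0$, put $\rho_j=\ep\chi_{U_j}/\meas(B_j)$. Then $\int\rho_j\,d\meas\le2\ep$
and $\int\rho_j\,d\mu_f\ge\ep f(j)$. By (L3) and (L4),
$AM^{(\alpha)}(\E)\le2\ep$.
\end{proof}

\begin{rmrk}
A related phenomenon was found by S.~Kahane \cite{Kah} in connection with thin
sets in harmonic analysis. He showed that closing a class of sets under
countable increasing unions may take $\omega_1$ steps.
\end{rmrk}

\section{Families of paths in $\rn$}\label{sec:paths}

In this section $X=\rn$ and $\meas$ is the Lebesgue measure. For $n\ge2$, the
measures used in Theorem~\ref{t:dich} are not induced by paths. We use instead
plans on segments whose barycenters are dominated by measures of a similar form.
They are Riesz-type products on the space of lines. The idea of controlling
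different projections at different scales goes back at least to Falconer
\cite{Fal}.

Put $x_j=2^{-j}$, $r_j=2^{-j-2}$ and $I_j=(x_j-r_j,x_j+r_j)$ for $j\in\en$. These
intervals are disjoint and contained in $(0,1)$. Let
$|\theta|_{\zet}=\operatorname{dist}(\theta,\zet)$.

\begin{lemma}\label{l:riesz}
There are $N_1,N_2,\ldots\in\en$ such that for each $f\in P$ one can find a
probability measure $\pi_f$ on $[0,1]^2$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $f(j)\,|N_j(a+bx_j)|_{\zet}\le1$ for all $j$ and $\pi_f$-almost all $(a,b)$.
\item For each Borel function $\ff\ge0$ on $[0,2]\times[0,3]$,
$$
\int\!\!\int_0^2\ff(x,a+bx)\,dx\,d\pi_f(a,b)\le
6\int_0^2\!\!\int_0^3\ff(x,y)\Bigl(1+\sum_jf(j)\chi_{I_j}(x)\Bigr)\,dy\,dx.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in C_c^\infty((0,1)^2)$ put
$$
Rw(x,y)=\int_{\er}w(y-bx,b)\,db,\qquad x\in[0,2],\ y\in\er.
$$
Then $Rw(x,\cdot)$ is the density of the image of $w\,da\,db$ under
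$(a,b)\mapsto a+bx$, and it vanishes outside $[0,3]$.

Fix $w_0\in C_c^\infty((0,1)^2)$ with $0\le w_0\le2$ and $\int w_0=1$. For each
$d\in\en_0$ fix a smooth $1$-periodic function $k_d$ such that $0\le k_d\le d+1$,
$\int_0^1k_d=1$, and $k_d(\theta)=0$ whenever $d|\theta|_{\zet}>1$. For $f\in P$
we define
$$
w_{f,0}=w_0,\qquad w_{f,j}(a,b)=w_{f,j-1}(a,b)\,k_{f(j)}\bigl(N_j(a+bx_j)\bigr).
$$
We choose the integers $N_j$ inductively so that, for all $f\in P$,
\begin{equation}\label{e:step}
|Rw_{f,j}(x,y)-Rw_{f,j-1}(x,y)|\le2^{-j-1},\qquad x\in[0,2]\setminus I_j,\ y\in\er.
\end{equation}
To see that this is possible, write $w=w_{f,j-1}$ and let $\kappa$ be a periodic
primitive of $k_{f(j)}-1$. The difference in \eqref{e:step} equals
$$
\int_0^1w(y-bx,b)\,\kappa'\bigl(N_j(y+b(x_j-x))\bigr)\,db.
$$
Since $|x_j-x|\ge r_j$, integration by parts bounds its absolute value by
$3\|\nabla w\|_\infty\|\kappa\|_\infty/(N_jr_j)$. Once $N_1,\dots,N_{j-1}$ are
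fixed, there are only finitely many pairs $(w,f(j))$. So any large $N_j$ works.

We claim that, for every $J\in\en$,
\begin{equation}\label{e:proj}
Rw_{f,J}(x,y)\le3\Bigl(1+\sum_jf(j)\chi_{I_j}(x)\Bigr).
\end{equation}
If $x\notin I_1\cup\dots\cup I_J$, then $Rw_0\le2$ and \eqref{e:step} give the
bound $\frac52$. If $x\in I_j$ with $j\le J$, then in the same way
$Rw_{f,j-1}(x,y)\le\frac52$, so that $Rw_{f,j}(x,y)\le\frac52(f(j)+1)$. The
remaining steps add at most $\frac12$. This proves \eqref{e:proj}.

As $\int w_{f,J}=\int_0^1Rw_{f,J}(0,y)\,dy$, it follows from \eqref{e:step} that
$\frac12\le\int w_{f,J}\le\frac32$. Take a weak* limit of a subsequence of the
measures $w_{f,J}\,da\,db$ on $[0,1]^2$ and normalize it to a probability measure
$\pi_f$. The normalizing factor is at most $2$. For $J\ge j$, the function
$w_{f,J}$ vanishes outside the closed set given by the inequality in (i). This
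proves (i). Property (ii) follows from \eqref{e:proj} for continuous $\ff$. Both
of its sides are integrals with respect to finite measures, because
$\sum_jjr_j<\infty$. So it holds for Borel $\ff$ as well.
\end{proof}

\begin{thm}\label{t:segments}
Let $n\ge2$ and $0<\alpha<\omega_1$. There is a family $\Gamma$ of line segments
in $\rn$ which is $G_\delta$ in $(\M^+(\rn),\tau_0)$, hence also in $\tau_b$,
and satisfies
$$
\C(\Gamma)=AM^{(\alpha)}(\Gamma)=0,\qquad
AM^{(\beta)}(\Gamma)=\infty\quad\text{for all }\beta<\alpha.
$$
\end{thm}

\begin{proof}
Write points of $\rn$ as $(x,y,z)$ with $z\in\er^{n-2}$, omitting $z$ if $n=2$.
For $(a,b)\in[0,1]^2$, $\ell\in[1,2]$ and $z\in[0,1]^{n-2}$ let
$\gamma_{a,b,\ell,z}$ be the length measure on the segment
$$
\{(x,a+bx,z)\colon0\le x\le\ell\}\subset Q:=[0,2]\times[0,3]\times[0,1]^{n-2}.
$$
This parametrization is continuous and injective. With the convention
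$1/0=\infty$, put
$$
B=\bigl\{(a,b)\in[0,1]^2\colon
L_\alpha\bigl(j\mapsto|N_j(a+bx_j)|_{\zet}^{-1}\bigr)=\infty\bigr\}.
$$
The set $B$ is Borel, so it is the projection of a closed subset of
$[0,1]^2\times\en^{\en}$. Identifying $\en^{\en}$ with the irrationals in
$[1,2]$, we get a $G_\delta$ set $H\subset[0,1]^2\times[1,2]$ which projects onto
$B$. Let
$$
\Gamma_0=\{\gamma_{a,b,\ell,z}\colon(a,b,\ell)\in H,\ z\in[0,1]^{n-2}\}.
$$
For $l\in\en_0$ let $\Gamma_l$ and $Q_l$ be the translates of $\Gamma_0$ and $Q$
by $3le_1$, and set $\Gamma=\bigcup_l\Gamma_l$.

\smallskip
\emph{Step 1: $\Gamma$ is $G_\delta$.}
Let $\mathcal S_l$ be the compact family of the translates of all the measures
$\gamma_{a,b,\ell,z}$ by $3le_1$. These families are disjoint, and each
$\mathcal S_l\setminus\Gamma_l$ is $\sigma$-compact. The family
$\mathcal S=\{0\}\cup\bigcup_l\mathcal S_l$ is $\tau_0$-compact. Its complement
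is $\sigma$-compact in $\tau_0$, because the sets $\{\mu\colon\mu(\rn)\le k\}$
are compact and metrizable in $\tau_0$. Hence the complement of $\Gamma$ is
$\sigma$-compact in $\tau_0$.

\smallskip
\emph{Step 2: $AM^{(\alpha)}(\Gamma)=0$.}
For $j,d\in\en$ let $\delta=\min\{r_j,1/(dN_j)\}$ and let $\rho_{j,d}$ be
$1/(2\delta)$ times the characteristic function of the open set
$$
\{(x,y,z)\colon|x-x_j|<\delta,\ -1<y<4,\ |N_jy|_{\zet}<2/d,\ z\in(-1,2)^{n-2}\}.
$$
Then $\int\rho_{j,d}\,d\meas\le c_n/d$, where $c_n=20\cdot3^{n-2}$. If
$|N_j(a+bx_j)|_{\zet}<1/d$, then $|N_j(a+bx)|_{\zet}<2/d$ for $|x-x_j|<\delta$,
and so $\int\rho_{j,d}\,d\gamma_{a,b,\ell,z}\ge1$. By (L3),
$$
L_\alpha\Bigl(j\mapsto\int\rho_{j,d}\,d\gamma\Bigr)\ge1,
\qquad\gamma\in\Gamma_0,\ d\in\en.
$$
Applying (L4) to the lsc functions
$\rho_j=\sum_{l\ge0}\rho_{j,2^ld}(\cdot-3le_1)$, we obtain
$AM^{(\alpha)}(\Gamma)\le2c_n/d$. Now let $d\to\infty$. By \eqref{e:weak}, also
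$\C(\Gamma)=0$.

\smallskip
\emph{Step 3: $AM^{(\beta)}(\Gamma)=\infty$ for $\beta<\alpha$.}
Suppose that $\Phi\in\R_\beta^C$, $C<\infty$, is admissible for $\Gamma$. By
monotonicity, $\Phi(\gamma_{a,b,2,z})\ge1$ whenever $(a,b)\in B$. Let
$f\in P_\alpha$. By Lemma~\ref{l:riesz}(i), $\pi_f(B)=1$. Let $\bnu$ be the image
under $(a,b,z)\mapsto\gamma_{a,b,2,z}$ of the product of $\pi_f$ and the Lebesgue
measure on $[0,1]^{n-2}$. Let $\mu_j$ be the restriction of $\meas$ to
$\{(x,y,z)\in Q\colon x\in I_j\}$. Since $6\sqrt{1+b^2}\le9$,
Lemma~\ref{l:riesz}(ii) shows that $\bnu^\#\le9(\meas|_Q+\sum_jf(j)\mu_j)$.
By Lemma~\ref{l:basic}(a),
$$
1\le\int\Phi\,d\bnu\le9\,\Phi\Bigl(\meas|_Q+\sum_jf(j)\mu_j\Bigr).
$$
As $f\in P_\alpha$ was arbitrary, Corollary~\ref{c:key} yields
$\Phi(\meas|_Q)\ge\frac19$. The same argument gives
$\Phi(\meas|_{Q_l})\ge\frac19$ for every $l$. The sets $Q_l$ are disjoint and
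$\Phi$ is superadditive, so $\Phi(\meas)=\infty$. This contradicts
$\Phi(\meas)\le C$.
\end{proof}

We can now answer the question from \cite[Remark 4.24]{HKMM}.

\begin{cor}
For each $n\ge1$ and $\ep>0$ there is an increasing sequence of Borel families of
paths $\E_k$ in $\rn$ such that $AM(\E_k)\le\ep$ for all $k$ and
$AM(\bigcup_k\E_k)=\infty$. If $n\ge2$, the paths can be taken to be line
segments.
\end{cor}

\begin{proof}
We first find a Borel family of paths $\Gamma$ with $AM^{(2)}(\Gamma)=0$ and
$AM(\Gamma)=\infty$. For $n\ge2$ use Theorem~\ref{t:segments}. For $n=1$ and
$f\in P_2$, consider the path from $0$ to $1$ which crosses each $I_j$ exactly
$2f(j)+1$ times and is increasing elsewhere. It has finite length and induces
the measure $\meas|_{[0,1]}+2\sum_jf(j)\meas|_{I_j}$. Let $\Gamma$ consist of the
translates of these paths by $3l$, $l\in\en_0$. It is Borel as in
Theorem~\ref{t:dich}(b). By (L3) and (L4), the functions
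$$\rho_j=\frac1{2dr_j}\sum_{l\ge0}2^{-l}\chi_{I_j+3l}$$
show that $AM^{(2)}(\Gamma)\le2/d$ for each $d$. By Corollary~\ref{c:key}, an
admissible $\Phi\in\R_1^C$ with $C<\infty$ would satisfy
$\Phi(\meas|_{[3l,3l+1]})\ge\frac12$ for all $l$, which is impossible.

Now use Lemma~\ref{l:basic}(b) to find $\Phi_i\in\R_1^{\ep/2}$ with
$\liminf_i\Phi_i\ge1$ on $\Gamma$. The Borel families
$\E_k=\{\gamma\in\Gamma\colon\Phi_i(\gamma)\ge\frac12\text{ for all }i\ge k\}$
increase to $\Gamma$, and $AM(\E_k)\le2\Phi_k(\meas)\le\ep$.
\end{proof}

\section{Modulus and content on Souslin families}\label{sec:souslin}

We return to general $X$ and $\meas$. The modulus $AM^*$ has the continuity
property which $M_1$ and $AM$ lack.

\begin{lemma}\label{l:incr}
If $\E_1\subset\E_2\subset\dots\subset\M^+(X)$, then
$AM^*(\bigcup_j\E_j)=\lim_jAM^*(\E_j)$. Moreover, the infimum defining $AM^*(\E)$
is attained whenever it is finite.
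\end{lemma}

\begin{proof}
We may assume that the limit is finite. Choose $\Phi_j\in\R_{\omega_1}$
admissible for $\E_j$ with $\Phi_j(\meas)\le AM^*(\E_j)+1/j$. Then
$\Phi=\liminf_j\Phi_j\in\R_{\omega_1}$ is admissible for the union and
$\Phi(\meas)\le\lim_jAM^*(\E_j)$. Together with monotonicity this proves the
first assertion. For the second one take $\E_j=\E$.
\end{proof}

\begin{thm}\label{t:souslin}
Let $\E\subset\M^+(X)$ be a Souslin set. Then
$$
\C(\E)=AM^*(\E)=\min_{\alpha<\omega_1}AM^{(\alpha)}(\E).
$$
\end{thm}

\begin{proof}
In view of \eqref{e:weak} and Lemma~\ref{l:incr}, it remains to show that
$\C(\E)\ge c$ whenever $0\le c<AM^*(\E)$. We follow the classical proof of
Choquet's capacitability theorem, see \cite[Theorem 30.13]{kechris}.

Let $\psi\colon\en^{\en}\to\E$ be a continuous surjection. By
Lemma~\ref{l:incr} we can choose $n_1,n_2,\ldots\in\en$ inductively so that the
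sets $\Sigma_k=\{\sigma\colon\sigma_i\le n_i\text{ for }i\le k\}$ satisfy
$AM^*(\psi(\Sigma_k))>c$. The set $\Sigma=\bigcap_k\Sigma_k$ is compact, and so
is $\K=\psi(\Sigma)$.

Let $\rho$ be admissible for $\K$ and let $0<t<1$. The set
$\{\sigma\colon\int\rho\,d\psi(\sigma)>t\}$ is open and contains $\Sigma$. It
therefore contains finitely many basic cylinders covering $\Sigma$, and thus it
contains some $\Sigma_k$. So $\rho/t$ is admissible for $\psi(\Sigma_k)$, whence
$\int\rho\,d\meas\ge tc$. It follows that $M_1(\K)\ge c$. By
Proposition~\ref{p:known}(d), $\C(\E)\ge\C(\K)\ge c$.
\end{proof}

The functionals in $\R_{\omega_1}$ are Borel. The next theorem shows that no
class of functionals of bounded Borel complexity which satisfy
$\int\Phi\,d\bnu\le\Phi(\meas)$ for $\bnu^\#\le\meas$ can replace them. Its first
step is the diagonal construction of Elekes and Vidny\'anszky
\cite[Theorem 3.1]{EV}.

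\begin{thm}\label{t:class}
Assume that $\meas$ is not uniformly atomic and let $0<\xi<\omega_1$. There is a
Borel family $\E\subset\M^+(X)$ such that $\C(\E)=0$ and $\C(\G)=\infty$ for each
$\G\supset\E$ of the Borel class $\mathbf\Sigma^0_\xi$.
\end{thm}

\begin{proof}
Let $\lambda$ be the fair coin-tossing measure on $\Delta=\{0,1\}^{\en}$. Let
$U\subset\Delta\times\Delta^2$ be a Borel set whose sections $U_x$ include all
$\mathbf\Sigma^0_\xi$ subsets of $\Delta^2$ \cite[Theorem 22.3]{kechris}. Put
$W_x=\{y\colon(x,x,y)\notin U\}$. The set of those $x$ with $\lambda(W_x)>0$ is
Borel, and a Borel set with sections of positive measure has a Borel
uniformization \cite[18.6 and 18.7]{kechris}. So there is a Borel map
$\phi\colon\Delta\to\Delta$ with $\phi(x)\in W_x$ whenever $\lambda(W_x)>0$. If
$S=U_x$ contains the graph of $\phi$, then $\phi(x)\notin W_x$, and hence
$\lambda(W_x)=0$. Thus every $\mathbf\Sigma^0_\xi$ set $S$ containing the graph
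of $\phi$ has a section $S_x$ with $\lambda(S_x)=1$.

Enumerate as $(d_j,u_j)$, $j\in\en$, all pairs $(d,u)$ where $d\in\en$ and
$u\colon\Delta\to\{0,1\}^d$ is continuous. Take $B_j$ from \eqref{e:small} with
$\ep_j=2^{-j-d_j}$. Writing $y|d=(y_1,\dots,y_d)$, put
$$
\mu_{x,y}=\sum_{\{j\colon y|d_j=u_j(x)\}}2^{d_j}\meas|_{B_j},\qquad x,y\in\Delta.
$$
This measure depends continuously on $(x,y)$, and
$\int\mu_{x,y}\,d\lambda(y)\le\meas$ for each $x$.

For $u\colon\Delta\to\{0,1\}^d$ let $\E_u=\{\mu_{x,y}\colon y|d=u(x)\}$. We claim
that $\C(\E_u)\le2^{-d}$ if $u$ is Borel. If $(d,u)=(d_j,u_j)$, this holds
because $\mu(B_j)=2^d\meas(B_j)$ for all $\mu\in\E_u$. If $v_i\to u$ pointwise,
then $\E_u\subset\bigcup_k\bigcap_{i\ge k}\E_{v_i}$, so the estimate passes to
the limit by Proposition~\ref{p:known}(c). Every Borel map from $\Delta$ to a
finite set arises from continuous ones by iterated pointwise limits
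\cite[Theorems 24.3 and 24.10]{kechris}, and the claim follows.

Using the claim for $u(x)=\phi(x)|d$, $d\in\en$, we see that the Souslin family
$\{\mu_{x,\phi(x)}\colon x\in\Delta\}$ has content zero. By
Theorem~\ref{t:souslin} and Lemma~\ref{l:incr}, it has an admissible
$\Phi\in\R_{\omega_1}$ with $\Phi(\meas)=0$. Put
$\E=\{\mu\in\M^+(X)\colon\Phi(\mu)>0\}$. By Lemma~\ref{l:basic}(a), $\E$ is Borel
and $\C(\E)=0$.

Let $\G\supset\E$ be of class $\mathbf\Sigma^0_\xi$ and let $k\in\en$. The set
$S=\{(x,y)\colon\mu_{x,y}/k\in\G\}$ is of the same class and contains the graph
of $\phi$. Fix $x$ with $\lambda(S_x)=1$ and let $\bnu$ be the image of
$k\lambda$ under $y\mapsto\mu_{x,y}/k$. Then $\bnu^\#\le\meas$ and $\bnu(\G)=k$.
\end{proof}

\section{Modulus and content on Polish spaces}\label{sec:main}

In this section we show that no iteration is needed for open families, and we
determine when one step is enough for $F_\sigma$ families.

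\begin{thm}\label{t:open}
If $\G\subset\M^+(X)$ is $\tau_b$-open, then $M_1(\G)=\C(\G)$.
\end{thm}

\begin{proof}
By \eqref{e:weak} we may assume that $c=\C(\G)<\infty$, and it suffices to find
an admissible function $\rho$ with $\int\rho\,d\meas\le c$. Put
$$
D=\{u\in L^1(\meas)\cap L^\infty(\meas)\colon u\ge0,\ u\meas\in\G\}.
$$
We first find a positive functional $\lambda\in L^\infty(\meas)^*$ such that
$\|\lambda\|\le c$ and $\lambda\ge1$ on $D$. If $D$ is empty, take $\lambda=0$.
Otherwise, let $u=\sum_it_iu_i$ be a convex combination of members of $D$. If
$s>0$ and $s\|u\|_\infty\le1$, then the plan $s\sum_it_i\delta_{u_i\meas}$ shows
that $s\le c$. Thus $c>0$ and the convex hull of $D$ misses the open ball of
radius $1/c$ about $0$. The Hahn--Banach theorem gives $\lambda$ with
$\|\lambda\|=c$ and $\lambda\ge1$ on $D$. We replace it by $|\lambda|$.

Let $(U_i)$ be a countable base of $X$ consisting of sets of finite measure. Set
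$$
\theta_i=\inf\Bigl\{\frac{\lambda(\chi_B)}{\meas(B)}\colon
B\subset U_i\text{ Borel},\ \meas(B)>0\Bigr\},
\qquad\rho=\sup_i\theta_i\chi_{U_i}.
$$
The function $\rho$ is lsc. For each $k$ we can write
$\max_{i\le k}\theta_i\chi_{U_i}=\sum_{i\le k}\theta_i\chi_{E_i}$ with disjoint
Borel sets $E_i\subset U_i$, and
$\sum_i\theta_i\meas(E_i)\le\sum_i\lambda(\chi_{E_i})\le c$. By monotone
convergence, $\int\rho\,d\meas\le c$.

Suppose that $\int\rho\,d\mu<1$ for some $\mu\in\G$. Since $\G$ is open, there is
a bounded continuous map $g\colon X\to\er^r$ such that $\G$ contains each
$\nu\in\M^+(X)$ with $|\int g\,d\nu-\int g\,d\mu|<1$. Choose $\delta>0$ with
$$
2\delta\mu(X)<1\qquad\text{and}\qquad\int\rho\,d\mu+\delta\mu(X)<1.
$$
Partition $X$ into finitely many Borel sets on which $g$ oscillates by at most
$\delta$. Let $Y_1,\dots,Y_q$ be those of positive $\mu$-measure. For each $j$
choose $y_j\in Y_j$ with $\rho(y_j)\mu(Y_j)\le\int_{Y_j}\rho\,d\mu$, and a basic
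set $U_i\ni y_j$ on which $|g-g(y_j)|\le\delta$. As
$\theta_i\le\rho(y_j)<\infty$, there is a Borel set $B_j\subset U_i$ with
$\meas(B_j)>0$ and $\lambda(\chi_{B_j})\le(\rho(y_j)+\delta)\meas(B_j)$. Put
$$
u=\sum_{j=1}^q\frac{\mu(Y_j)}{\meas(B_j)}\chi_{B_j}.
$$
Then $|\int gu\,d\meas-\int g\,d\mu|\le2\delta\mu(X)<1$, so $u\in D$. But
$\lambda(u)\le\int\rho\,d\mu+\delta\mu(X)<1$. This contradiction shows that
$\rho$ is admissible for $\G$.
\end{proof}

In \cite{HKMM}, local compactness serves to make $\M^+(X)$ $\sigma$-compact. It
is enough to achieve this outside an $M_1$-null family, in a topology adapted to
the given $F_\sigma$ set. For finite $\meas$, the compactness argument below is
essentially the tightness lemma of \cite{ADS}.

\begin{thm}\label{t:fsigma}
Let $A\subset C_{\meas}(X)$ be acceptable. If $\G\subset\M^+(X)$ is $F_\sigma$
in $\tau_A$, then $AM(\G)=\C(\G)$.
\end{thm}

\begin{proof}
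By \eqref{e:weak} it suffices to prove that $AM(\G)\le\C(\G)$ when
$\C(\G)<\infty$. Write $\G$ as the union of an increasing sequence of
$\tau_A$-closed sets $\F_k$. The complement of $\F_k$ is a union of basic
$\tau_A$-open sets. These are open in the second countable topology $\tau_b$, so
countably many of them have the same union. Hence there are $f_i\in A$,
$i\in\en$, with $|f_i|\le1$, such that all $\F_k$ are closed in the topology
generated by the functions $\mu\mapsto\int f_i\,d\mu$. By
Proposition~\ref{p:known}(a) we may assume that $f_1>0$. Then
$h=\sum_i2^{-i}|f_i|$ belongs to $A$ and $0<h\le1$.

Let $A'$ be the uniform closure of $\{hv\colon v\in C_b(X)\}$. It is a closed
linear sublattice of $C_b(X)$. It contains each bounded continuous function that
vanishes on some set $\{h\le\ep\}$, $\ep>0$, so it is acceptable. It also
contains all $f_i$. Therefore the sets $\F_k$ are $\tau_{A'}$-closed.

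The open sets $U_j=\{h>1/j\}$ have finite measure because $h\in C_{\meas}(X)$.
Choose compact sets $K_j\subset U_j$ with $\meas(U_j\setminus K_j)\le2^{-j}$ and
put
$$
g=\sum_j\chi_{U_j\setminus K_j},\qquad
\K_k=\Bigl\{\mu\in\M^+(X)\colon\int(1+g)\,d\mu\le k\Bigr\}.
$$
The function $g$ is lsc and $\int g\,d\meas\le1$.

We claim that $\K_k$ is $\tau_{A'}$-compact. The function $u=(1+g)/h\ge1$ is lsc.
If $N\in\en$ and $u(x)<N$, then $g(x)<N$ and $x\in U_j$ for all $j\ge N$.
Consequently, $x\in K_N\cup\dots\cup K_{2N}$. Thus each member of the closed
bounded family
$$\mathcal L_k=\Bigl\{\nu\in\M^+(X)\colon\int u\,d\nu\le k\Bigr\}$$
has mass at most $k/N$ outside this compact set. By Prokhorov's theorem,
$\mathcal L_k$ is $\tau_b$-compact. The mapping $\nu\mapsto h^{-1}\nu$ takes
$\mathcal L_k$ onto $\K_k$. For $f=hv$ with $v\in C_b(X)$, the function
$\nu\mapsto\int fh^{-1}\,d\nu$ is continuous on $\mathcal L_k$. Since
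$\int h^{-1}\,d\nu\le k$, the same holds for all $f\in A'$ by uniform
approximation. So the mapping is continuous into $\tau_{A'}$, which proves the
claim.

By Proposition~\ref{p:known}(d) applied to $A'$, there is $\rho_k$ admissible for
$\F_k\cap\K_k$ with $\int\rho_k\,d\meas\le\C(\G)+1/k$. If $\mu\in\G$, then either
$\int g\,d\mu=\infty$, or $\mu\in\F_k\cap\K_k$ for all large $k$. Hence the
sequence $(\rho_k+g/k)_k$ is admissible for $\G$, and $AM(\G)\le\C(\G)$.
\end{proof}

The assumption on $A$ cannot be weakened. If it fails, mass escaping to infinity
can be used to turn a Borel counterexample into a closed one.

\begin{thm}\label{t:closed}
Assume that $\meas$ is not uniformly atomic and that an acceptable space $A$ is
not contained in $C_{\meas}(X)$. Then there is a $\tau_A$-closed family
$\F\subset\M^+(X)$ with $\C(\F)=0$ and $AM(\F)=\infty$.
\end{thm}

\begin{proof}
There is a nonnegative $h\in A$ with $\meas(\{h>1\})=\infty$. Choose Borel sets
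$Z_k\subset\{h>1\}$ with $k\le\meas(Z_k)<\infty$. The probability measures
$\nu_k=\meas|_{Z_k}/\meas(Z_k)$ satisfy $\nu_k\le\meas/k$ and
$\int h\,d\nu_k\ge1$.

By Theorem~\ref{t:dich}(b) there is a Borel family $\E$ with $AM^{(2)}(\E)=0$ and
$AM(\E)=\infty$. Let $\psi\colon\en^{\en}\to\E$ be a continuous surjection and
let $p\colon\en\to\en$ take every value infinitely often. Define
$$
\Theta(\sigma)=\psi(p\circ\sigma)+\sum_{i=1}^\infty2^{-i}\nu_{\sigma_i},
\qquad\F=\Theta(\en^{\en}).
$$
The mapping $\Theta\colon\en^{\en}\to\M^+(X)$ is continuous.

Each member of $\F$ majorizes a member of $\E$. By monotonicity of the
functionals, $\C(\F)\le AM^{(2)}(\F)\le AM^{(2)}(\E)=0$.

Suppose that $AM(\F)<\infty$. Then $\F$ has an admissible sequence $(\rho_j)$
with $\int\rho_j\,d\meas\le C<\infty$ for all $j$. Given $\mu\in\E$ and
$k\in\en$, choose $\sigma$ with $\psi(p\circ\sigma)=\mu$ and $\sigma_i\ge k$ for
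all $i$. Then $\Theta(\sigma)\le\mu+\meas/k$, so
$\liminf_j\int\rho_j\,d\mu\ge1-C/k$. Letting $k\to\infty$, we see that $(\rho_j)$
is admissible for $\E$, a contradiction.

Finally, let $\mu$ be in the $\tau_A$-closure of $\F$. Choose an ultrafilter $\U$
on $\en^{\en}$ along which $\Theta$ converges to $\mu$ in $\tau_A$. Fix
$i\in\en$. Take an open set $V$ with $\meas(V)<\infty$ and
$\int_{X\setminus V}h\,d\mu<2^{-i-1}$. Proposition~\ref{p:known}(a) gives
$g\in A$ with $0\le g\le h\chi_V$ and $\int(h-g)\,d\mu<2^{-i-1}$. For all
$\sigma$ in some member of $\U$ we then have
$$
2^{-i-1}>\int(h-g)\,d\Theta(\sigma)\ge2^{-i}\int(h-g)\,d\nu_{\sigma_i}
\ge2^{-i}\Bigl(1-\frac1{\sigma_i}\int g\,d\meas\Bigr),
$$
and so $\sigma_i<2\int g\,d\meas<\infty$. Hence each coordinate is constant on a
member of $\U$, that is, $\U$ converges to some $\sigma^*\in\en^{\en}$. As
$\Theta$ is continuous and $\tau_A$ is Hausdorff, $\mu=\Theta(\sigma^*)\in\F$.
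\end{proof}

Putting the results together, we arrive at the main theorem.

\begin{thm}\label{t:main}
Let $X$ be a Polish space with a Radon measure $\meas$ and let $A$ be an
acceptable subspace of $C_b(X)$.
\begin{enumerate}[\rm(a)]
\item The equality
$$
AM(\E)=\inf\{\C(\G)\colon\G\supset\E\text{ is }F_\sigma\text{ in }\tau_A\}
$$
holds for all $\E\subset\M^+(X)$ if and only if $A\subset C_{\meas}(X)$ or
$\meas$ is uniformly atomic. In particular, it always holds for
$A=C_{\meas}(X)$.
\item For every $\E\subset\M^+(X)$,
$$
M_1(\E)=\inf\{\C(\G)\colon\G\supset\E\text{ is open in }\tau_A\}.
$$
\item For every $\E\subset\M^+(X)$,
$$
AM^*(\E)=\min\{\C(\G)\colon\G\supset\E\text{ is Borel}\}.
$$
\end{enumerate}
\end{thm}

\begin{proof}
(a) Under either condition, $AM=\C$ on families which are $F_\sigma$ in
$\tau_A$. For $A\subset C_{\meas}(X)$ this is Theorem~\ref{t:fsigma}. For
uniformly atomic $\meas$ it follows from Theorems~\ref{t:dich}(a)
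and~\ref{t:souslin}. The equality is now a consequence of
Proposition~\ref{p:known}(b). If neither condition holds, the equality fails for
the family from Theorem~\ref{t:closed}.

(b) The inequality $\le$ follows from Theorem~\ref{t:open}. Conversely, if
$\rho$ is admissible for $\E$ and $0<t<1$, then
$\G=\{\mu\colon\int\rho\,d\mu>t\}$ is a $\tau_A$-open superset of $\E$ with
$\C(\G)\le t^{-1}\int\rho\,d\meas$.

(c) By Theorem~\ref{t:souslin}, $AM^*(\E)\le\C(\G)$ for each Borel
$\G\supset\E$. If $AM^*(\E)<\infty$, take a minimizer $\Phi$ from
Lemma~\ref{l:incr}. Then $\G=\{\mu\in\M^+(X)\colon\Phi(\mu)\ge1\}$ is a Borel
superset of $\E$ and $\C(\G)\le\Phi(\meas)=AM^*(\E)$.
\end{proof}

\begin{rmrk}
If $X$ is locally compact, then $C_0(X)\subset C_{\meas}(X)$, so (a) contains
\cite[Theorem 7.1]{HKMM}. If $\meas$ is finite, (a) applies to every acceptable
space. If $(X,d)$ is a complete separable metric space and $\meas$ is finite on
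bounded sets, it applies to the space of bounded continuous functions which tend
to zero as $d(x,x_0)\to\infty$. For $\tau_b$, the formula holds exactly when
$\meas$ is finite or uniformly atomic.
\end{rmrk}

\begin{rmrk}
No other level $\mathbf\Sigma^0_\xi$ of the Borel hierarchy gives a formula of
this kind. Let $X=\rn$, $n\ge2$, with the Lebesgue measure, and let
$3\le\xi<\omega_1$. The set function
$$
\E\mapsto\inf\{\C(\G)\colon\G\supset\E\text{ is of class }\mathbf\Sigma^0_\xi\}
$$
differs from $AM^{(\alpha)}$ for every countable $\alpha$ by
Theorem~\ref{t:segments}, and it differs from $AM^*$ by Theorem~\ref{t:class}.
\end{rmrk}

\end{document}
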